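# A Chern–Weil index formula for families of edge and fibred cusp operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin and Melrose expressed the Chern character of the index bundle of a family of scattering or zero operators through its principal symbol and normal operator. Their method requires the calculus to be commutative along the boundary. We remove this restriction and prove such a formula for all fully elliptic families of order zero in the edge and fibred cusp calculi, for any boundary fibration. This includes the b-calculus and the cusp calculus. The interior term is unchanged. The boundary term is an explicit, absolutely convergent eta form. The main tool is a semiclassical local index theorem valid for arbitrary symbols.

## 1. Introduction

### Setting

Let $M\to B$ be a fibre bundle over a closed manifold, whose fibres are compact manifolds with boundary. Suppose that $\partial M\to B$ factors through fibre bundles
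$$\partial M\longrightarrow Y\longrightarrow B,$$
and let $F$ be the fibre of the first map. Fix a collar with boundary defining function $x$. Write $y$ for fibre coordinates on $Y/B$ and $u$ for coordinates on $F$. We consider two calculi.

| Calculus | Vector fields | $F$ a point | $Y=B$ |
|---|---|---|---|
| fibred cusp [MM] | $x^2\partial_x,\ x\partial_y,\ \partial_u$ | scattering | cusp |
| edge [Ma] | $x\partial_x,\ x\partial_y,\ \partial_u$ | zero | b |

Let $A$ be a family of classical operators of order zero in either small calculus, acting from $E^+$ to $E^-$. All bundles are tacitly tensored with vertical half-densities. Other weights are handled by conjugating with a power of $x$. The family is *fully elliptic* if its principal symbol $\sigma$ is invertible and its normal operator $N$ is invertible on $L^2$. It then has an index in $K^0(B)$.

Put $\kappa=i/2\pi$. For a connection with curvature $\Omega$, set
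$$\operatorname{ch}=\operatorname{tr}e^{\kappa\Omega},\qquad \operatorname{Td}=\det\frac{\kappa\Omega/2}{\sinh(\kappa\Omega/2)}.$$
For a real bundle, the second form represents the Todd class of the complexification. Choose connections on $E^\pm$ of product type on the collar. Fedosov's form on the cosphere bundle is
$$\widetilde{\operatorname{Ch}}(\sigma)=\kappa\int_0^1\operatorname{tr}\Big(\sigma^{-1}\nabla\sigma\; e^{\kappa(\nabla^++\lambda\sigma^{-1}\nabla\sigma)^2}\Big)\,d\lambda .$$
Cotangent bundles are oriented by $\prod d\xi_a\wedge du^a$, and cosphere bundles as boundaries. In fibre integrals the fibre variables come first.

### Previous results

- Albin and Melrose [AM] treat the case where $F$ is a point, as well as the transmission calculus. They write $\operatorname{Ch}(\operatorname{ind}A)$ as $\int\widetilde{\operatorname{Ch}}(\sigma)\operatorname{Td}$ plus a boundary term. Their proof deforms $A$ to an operator that is trivial near the boundary. For general $F$ the Atiyah–Bott obstruction prevents this, and they leave the b-calculus and its relatives open.
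- Melrose and Rochon [MR1] prove a families index theorem in K-theory for fibred cusp operators, and defer the Chern character formula. In [MR2] they construct eta forms for suspended families. The differentials of these forms are given by formal traces.
- For a single cusp or fibred cusp operator, Melrose–Nistor [MN] and Lauter–Moroianu [LM] give formulas whose interior term is a residue involving the full symbol. For a single b-operator, Carrillo Rouse, Lescure and Monthubert [CLM] integrate the Chern character of a Connes–Thom class over an auxiliary manifold.
- Formulas in terms of principal symbols are known under additional hypotheses. These include toric conical points [FST], edges with symmetry conditions [NSSS], and end-periodic operators in dimension two [SZ].
- Families formulas for Dirac-type operators are proved in [BC], [MP] and [AG], among others.

### The result

In §2 we define a *framing* of a fibration. Framings always exist, and each determines a horizontal distribution and a connection on the vertical tangent bundle. Choose framings of $\partial M\to Y$ and $Y\to B$. Give $T(M/B)$ any connection which near the boundary is the direct sum connection on $\mathbb R\oplus T(Y/B)\oplus T(\partial M/Y)$.

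**Theorem A.** *For every fully elliptic family $A$ of edge or fibred cusp operators as above, $\operatorname{Ch}(\operatorname{ind}A)$ is represented by the closed form*
$$\int_{S^*(M/B)}\widetilde{\operatorname{Ch}}(\sigma)\operatorname{Td}(M/B)\;-\;\int_{T^*(Y/B)}\eta(N)\operatorname{Td}(Y/B).\tag{1}$$
*The form $\eta(N)$ is given by (10) below. It is built from $N$ and $N^{-1}$ and is local over $Y$. The integrals converge absolutely, and no regularized trace occurs.*

This extends the scattering and zero index theorems of [AM] from point fibres to arbitrary fibres, with no assumption on $F$ or on the symbol. To my knowledge it is new already for families of b-operators and of cusp operators. Our eta form is defined differently from that of [AM]. We do not treat the transmission calculus.

The second new result, Theorem B in §3, is a local families index theorem at the level of differential forms for arbitrary symbols. On $\mathbb R^n$ its Chern form reduces to the cocycle of Elliott, Natsume and Nest [ENN]. Its proof uses a rescaling in the spirit of Getzler [G]. Perrot [P] obtains the Todd class from a different construction, on formal symbols. The semiclassical path to the normal operator is the one behind the tangent groupoid approach of [CLM]. A deformation between the edge and fibred cusp calculi appears in [AM2].

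## 2. Framings and Chern forms

Let $Z\to T$ be a fibre bundle whose fibres have dimension $n$ and no boundary. A **framing** is a list of real functions $f^j$ and vertical vector fields $X_j$, $1\le j\le m$, such that
$$\Pi=\sum_j df^j\otimes X_j$$
is the identity on vertical vectors. The $X_j$ need not be independent. For example, take a fibrewise embedding $f$ into $\mathbb R^m$, and let $X_j$ be the tangential projection of the $j$-th basis vector. Framings can also be patched, by multiplying the vector fields by a partition of unity and concatenating the lists.

A framing determines the horizontal distribution $\ker\Pi$. It also determines a connection on $T(Z/T)$:
$$V\longmapsto\sum_j d(df^j(V))\otimes X_j.\tag{2}$$

Let $E\to Z$ be a bundle with connection. Introduce Grassmann variables $\psi^j,\theta_j$ that anticommute with odd forms on $T$. Let $\langle\cdot\rangle$ denote $(2\pi)^m$ times the coefficient of $\prod_j\theta_j\psi^j$. Thus $\langle e^{i\kappa\psi\cdot\theta}\rangle=1$.

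Let $d^H$ be the horizontal lift of $d_T$, and consider the odd vector field $D=d^H+\sum\psi^jX_j$. Write $L_D$ for its action by the connection on $E$ and the Lie derivative on half-densities. Define
$$\mathbb A=L_D-i\,\theta\cdot f,\qquad \nabla a=[\mathbb A,a],\qquad \Theta=\mathbb A^2+i\,\psi\cdot\theta .$$
All commutators are graded. With $\nu^j=\psi^j-Df^j$, we have
$$\Theta=L_{D^2}+i\,\nu\cdot\theta+\Omega^E(D),\qquad \sum_j\nu^jX_j=0,\qquad D^2=-\sum_j\nu^j[D,X_j].\tag{3}$$
Here $\Omega^E(D)$ is the curvature of $E$ with each coordinate differential $dz$ replaced by $Dz$.

The first identity is a direct expansion. The second says that $\Pi D=\sum\psi^jX_j$. For the third, $D^2$ is vertical, so $D^2=\sum(D^2f^j)X_j=-\sum(D\nu^j)X_j$. Now take the bracket of the second identity with $D$.

For an idempotent fibrewise operator $e$, put
$$\operatorname{Ch}(e)=e\exp\kappa\big(e\Theta e+e\,\nabla e\,\nabla e\big)=e^{i\kappa\psi\cdot\theta}\,e\exp\kappa(e\mathbb Ae)^2 .$$
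This is a finite polynomial in $e$, $\nabla e$ and $\Theta$. It commutes with the diagonal part of $\mathbb A$ relative to $e$. The off-diagonal part is $C=(1-2e)\nabla e$, so $\nabla \operatorname{Ch}(e)=[C,\operatorname{Ch}(e)]$.

From now on $E=E^+\oplus E^-$, and $p$ is the projection onto $E^-$. Since $\nabla p=0$,
$$W(e):=\operatorname{Ch}(e)-\operatorname{Ch}(p)\qquad\text{satisfies}\qquad \nabla W(e)=[C,\operatorname{Ch}(e)].\tag{4}$$
If $e-p$ is smoothing, so are $W(e)$ and $C$.

Given $P:E^+\to E^-$ and $Q:E^-\to E^+$, put $S_+=1-QP$ and $S_-=1-PQ$. We use the standard idempotent
$$e(P,Q)=\begin{pmatrix}S_+\\ P\end{pmatrix}\begin{pmatrix}S_+&(1+S_+)Q\end{pmatrix}
=\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\ S_-P&1-S_-^2\end{pmatrix}.\tag{5}$$

## 3. The semiclassical limit

Let $\mathcal K$ be the algebra of semiclassical smoothing families $a_h$, $0<h\le1$, on the fibres of $Z\to T$. Locally $a_h=a(u,-ih\partial_u;h)$, where $a$ is Schwartz in the covariable and smooth in all variables down to $h=0$. Off the diagonal, the kernels are $O(h^\infty)$ with all derivatives. On noncompact fibres we assume proper support. On a cylinder with axial coordinate $r$, we also allow rapid decay in $(r-r')/h$ and polynomial growth in $r$.

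We include $h$ among the base variables, so that $\mathbb A$ contains $dh\,\partial_h$. A **word** is a product of factors $\Theta$, $\psi^j$, $a$ and $\nabla a$. Each $a$ is an element of $\mathcal K$ or a smooth endomorphism, and at least one is in $\mathcal K$. If $e-p\in\mathcal K$, then $W(e)$ is a sum of words.

**Theorem B.** *For every word $V$, the density-valued form $\langle\operatorname{tr}V(z,z)\rangle$ on $T\times(0,1]$ extends smoothly to $h=0$. Suppose $e$ is idempotent, $e-p\in\mathcal K$, and $e_0$ is its symbol at $h=0$. Then*
$$\langle\operatorname{tr}W(e)(z,z)\rangle\big|_{h=0}=\int_{T_z^*(Z/T)}\big(\operatorname{ch}(e_0)-\operatorname{ch}(p)\big)\operatorname{Td}(Z/T).$$
*On the right we take the part of top vertical degree, and $\operatorname{Td}$ is the form of the connection (2). The same holds for $\psi^jW(e)$, with a factor $df^j$ inserted on the right.*

**Proof.** *Step 1: rescaling.* Fix $z_0\in Z$. At $z_0$, the space $\mathbb R^m$ is the direct sum of $df(T(Z/T))$ and the kernel of $c\mapsto\sum c^jX_j$. Choose an adapted basis, locally smooth in $z_0$. Use indices $a,b\le n$ for the first summand and $\alpha,\beta>n$ for the second. Since $\psi$ and $\theta$ transform contragrediently, $\langle\cdot\rangle$ is unchanged.

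Take $u^a=f^a-f^a(z_0)$ as fibre coordinates. At $z_0$ we have $X_a=\partial_a$, $X_\alpha=0$ and $\partial_af^\alpha=0$. Substitute
$$\theta\mapsto\theta/h,\qquad \psi^\alpha=d_Tf^\alpha(z_0)+h\mu^\alpha,\tag{6}$$
where the $\mu^\alpha$ are new Grassmann variables. Then $\nu(z_0)=(0,h\mu)$. The old bracket $\langle\cdot\rangle$ is $h^n$ times the new one.

*Step 2: regularity.* Let $\mathcal D$ be the algebra generated by $\mathcal K$, the smooth endomorphisms and $h\partial_u$. Both $\mathcal D$ and its ideal $\mathcal K$ are preserved by:

- commutators with vector fields that project to $T$;
- commutators with $h\partial_h$;
- the maps $h^{-1}[g,\cdot]$, for $g\in C^\infty(Z)$.

Use $dh/h$ as a generator in place of $dh$. After (6), $\nabla a$ has coefficients in $\mathcal K$ whenever $a\in\mathcal K$.

By (3), $\Theta$ is a sum of smooth endomorphisms and of products of $\nu^j/h$ with elements of $\mathcal D$. Each $\nu^j/h$ is a constant plus a combination of difference quotients $(g(z)-g(z_0))/h$. Multiplying a kernel $K(z,z_0)$ by such a quotient gives the kernel of $h^{-1}[g,K]$.

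Applying the factors of $V$ from right to left, we conclude that $V(z,z_0)$ is the kernel of an element of $\mathcal K$. Hence $h^nV(z_0,z_0)$ is smooth. In the original variables,
$$\langle\operatorname{tr}V(z_0,z_0)\rangle=\omega+\frac{dh}h\,\omega',$$
with $\omega,\omega'$ smooth down to $h=0$. It remains to compute their values there.

*Step 3: the limit operators.* Put $u=hv$ and let $h\to0$. Write $du^a$ for $\psi^a$, and let $d=d_T+\sum du^a\partial_a$. Then $D=d-\sum\nu^a\partial_a$. Define matrices of one-forms at $z_0$ by
$$G^\alpha_a=d(\partial_af^\alpha),\qquad H^a_\alpha=d(X^a_\alpha).$$
Since $\sum\nu^jX_j=0$ and $X_\alpha(z_0)=0$, we have $\nu^a=O(h^2)$. Taylor expansion gives $\nu^\alpha/h\to\mu^\alpha-G^\alpha_av^a$. Therefore $\Theta\to\Theta_0+\Omega^E$, where
$$\Theta_0=(\mu^\alpha-G^\alpha_av^a)(i\theta_\alpha-H^b_\alpha\partial_{v^b})+\tfrac12\operatorname{tr}(GH).$$
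The last term is half the divergence of $D^2$. It comes from the half-densities.

An operator $a$ tends to the Fourier multiplier $a_0(z_0,\xi)$ on $\mathbb R^n_v$. Likewise, $\nabla a$ tends to the multiplier given by the covariant differential of $a_0$ on $T^*(Z/T)$, with
$$d\xi_a=\theta_a+\xi_a\,dh/h.\tag{7}$$
The rescaled smoothing kernels decay rapidly and the coefficients grow polynomially. We may therefore pass to the limit in the kernel of a word.

The connection matrix of (2) is $X^a_\alpha\,d(\partial_bf^\alpha)$. It vanishes at $z_0$, so the curvature there is $\Omega=HG$.

*Step 4: evaluation.* Let $b_0,\dots,b_l$ be multipliers that do not involve $\mu$ or the $\theta_\alpha$, at least one of them Schwartz. We compute the kernel at $v=v'=0$ of
$$b_0e^{s_1\Theta_0}b_1\cdots e^{s_l\Theta_0}b_l .$$
To do so, apply the operator to $e^{i\xi\cdot v}$, set $v=0$, and integrate against $(2\pi)^{-n}d\xi$.

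Put $\hat\theta_\alpha=\theta_\alpha-H^a_\alpha\xi_a$ and $\Gamma=GH$. Substitution into $\partial_s-\Theta_0$ shows that $e^{s\Theta_0}e^{i\xi\cdot v}=c(s)e^{i\xi(s)\cdot v}$, where
$$\dot\xi_a(s)=-G^\alpha_a(\hat\theta e^{-s\Gamma})_\alpha,\qquad
c(s)=\exp\Big(i\mu^\beta\Big(\hat\theta\,\frac{1-e^{-s\Gamma}}{\Gamma}\Big)_\beta+\frac s2\operatorname{tr}\Gamma\Big).$$
Thus the product gives $c(s)$, with $s=\sum s_i$, times the product of the $b_i$ evaluated at points $\xi+O(\hat\theta)$.

The part of $c(s)$ of top degree in $\mu$ is
$$\det\frac{\sinh(s\Gamma/2)}{s\Gamma/2}\;\prod_\alpha(is\mu^\alpha\hat\theta_\alpha).$$
This annihilates every $\hat\theta_\alpha$, so all the $b_i$ may be evaluated at $\xi$. Since $G$ and $H$ are odd, $\operatorname{tr}\Gamma^k=-\operatorname{tr}\Omega^k$ for $k\ge1$. Taking the bracket in $\mu$ and the $\theta_\alpha$ therefore leaves
$$\Big(\frac s\kappa\Big)^{m-n}\det\frac{s\Omega/2}{\sinh(s\Omega/2)}\;(2\pi)^{-n}\int b_0(\xi)\cdots b_l(\xi)\,d\xi.\tag{8}$$

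The limit of any word is obtained by differentiating such expressions in the $s_i$ at zero. The remaining bracket is invariant under translation of the $\theta_a$. By (7), it contains no $dh/h$. Thus $\omega'|_{h=0}=0$, which proves smoothness.

Finally, (8) depends on the $s_i$ only through their sum. So $\Theta_0$ may be treated as central when evaluating any word. In $W(e)$ it then factors out as $e^{\kappa\Theta_0}$, and (8) with $s=\kappa$ gives the formula. The last assertion holds because $\psi^j$ tends to $df^j(z_0)$ under (6). ∎

### A version with two scales

Now let $Z=\mathbb R_r\times\partial M$. Frame $Z\to Y$ by the chosen framing of $\partial M\to Y$ together with $(f^0,X_0)=(r,\partial_r)$. We mark the objects of this framing by a subscript $F$.

Adjoining the functions of the framing of $Y\to B$, and the horizontal lifts of its vector fields, gives a framing of $Z\to B$. Its connection (2) is block triangular. The diagonal blocks are the connections of the two given framings.

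Let $\mathcal K_2$ consist of the families which locally over $Y$ have the form $a(y,-ih\delta\partial_y;\delta)$. Here $a(y,\xi;\delta)$ takes values in $\mathcal K(Z/Y)$, is Schwartz in $\xi$, and is smooth in $\delta\in[0,1]$. Away from $y=y'$, the kernels are $O((h\delta)^\infty)$. Words are defined as before, with $\mathcal K_2$ in place of $\mathcal K$. The parameter $\delta$ is not a base variable.

**Lemma 1.** *For a word $V$, the form $\langle\operatorname{tr}V(z,z)\rangle$ is smooth in $(h,\delta)\in[0,1]^2$. Suppose $V$ is $V'W(e)$ or $V'\operatorname{Ch}(e)$, where $V'$ contains no $\Theta$ and $e$ is idempotent at $\delta=0$. Then the value at $\delta=0$ is*
$$\int_{T_y^*(Y/B)}\langle\operatorname{tr}V_F(z,z)\rangle\operatorname{Td}(Y/B).$$
*Here $V_F$ is the same expression formed from the symbols $a(y,\xi;0)$ and $\mathbb A_F$, over the base $T^*(Y/B)\times(0,1]$.*

**Proof.** The field $D$ is obtained from $D_F$ by replacing each coordinate differential $dy'$ on the total space $Y$ by $D_Yy'$. Hence
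$$\Theta=\Theta_F(D_Y)+L_{(D_Y^2)^H}+i\,\nu_Y\cdot\theta_Y,$$
where $\Theta_F(D_Y)$ denotes the same replacement in $\Theta_F$, and $H$ denotes the horizontal lift.

Make the substitution (6) in both groups of variables, so that
$$\nu_Y(z_0)=(0,h\delta\mu_Y),\quad \theta_Y\mapsto\frac{\theta_Y}{h\delta},\qquad \nu_F(z_0)=(0,h\mu_F),\quad\theta_F\mapsto\frac{\theta_F}h.$$
The resulting factor $(h\delta)^{\dim Y/B}h^{1+\dim F}$ cancels the size of a kernel in $\mathcal K_2$ on the diagonal.

By (3), $\Theta$ is now a sum of terms of three kinds, with smooth coefficients:

- endomorphisms;
- $\nu_F/h$ times $h\partial_u$ or $\theta_F$;
- $\nu_Y/(h\delta)$ times $h\delta\partial_y$, $h\delta\partial_u$ or $\theta_Y$.

The algebra $\mathcal K_2$ is a bimodule over $h\partial_u$ and $h\delta\partial_y$. It is preserved by commutators with $h\partial_h$ and with vector fields that project to both $Y$ and $B$. It is also preserved by $h^{-1}[g,\cdot]$ for $g\in C^\infty(Z)$, and by $(h\delta)^{-1}[g,\cdot]$ for $g\in C^\infty(Y)$.

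Step 2 therefore gives $\omega+(dh/h)\omega'$ with $\omega,\omega'$ smooth on the square. Theorem B shows that $\omega'=0$ for $h=0$ and $\delta>0$. Hence $\omega'/h$ is smooth on the square.

For the limit, fix $h>0$ and rescale only the $Y$ variables. Step 3 gives $\Theta\to\Theta_0+\Theta_F(y_0)$, where $\Theta_0$ is the operator for $Y/B$. The terms with $h\delta\partial_u$ disappear. Also $\nabla a$ tends to $\nabla_F$ of the symbol, with the convention (7).

Step 4 now applies with multipliers taking values in operators on $\mathbb R\times F$, among them $\Theta_F(y_0)$. This gives the formula for $h>0$. It follows for $h=0$ by continuity. ∎

## 4. The eta form

### Model operators

Let $t\in[0,1]$. A *model operator* is a family of operators on $L^2(\mathbb R\times F_y)$, indexed by $\xi\in T_y^*(Y/B)$, with kernels
$$k(e^{-tr}\xi,\;r-r';\;u,u').$$
Its norm is the supremum of the operator norms. After Fourier transformation along $T_y(Y/B)$, the normal operator has this form. In the fibred cusp case, $t=0$ and $r=1/x$. In the edge case, $t=1$ and $r=-\log x$. We allow $t$ either to be fixed or to be a smooth parameter.

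Let $a$ be a classical symbol on $T^*(Y/B)\oplus\mathbb R\oplus T^*F$. Define $\operatorname{Op}(a)$ in the usual way: take the inverse Fourier transform in all covariables, multiply by a fixed cutoff near the origin, and use the exponential map of a metric on $F$. Such operators of order zero, together with compactly supported smooth kernels, form an algebra $\Psi_c$. In both calculi,
$$N=\operatorname{Op}(a)+k,\qquad k\text{ Schwartz in }(\xi,v),\quad v=r-r'.$$

For $t>0$ the inverse of $N$ need not be smooth at $\xi=0$. We therefore introduce the space $\mathcal S$ of kernels
$$\phi(|\xi|)\,k_0(v)+k_1(\xi,v).$$
Here $\phi$ is a compactly supported cutoff equal to $1$ near $0$, $k_0$ is Schwartz in $v$, and $k_1$ is Schwartz in $(\log|\xi|,v)$. Both are smooth in the remaining compact variables, including $\xi/|\xi|$ in the case of $k_1$. If $\dim Y/B=0$, only $k_0$ is present.

Composition is given by
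$$(k*k')(\xi,v)=\int k(\xi,v')\,k'(e^{tv'}\xi,v-v')\,dv'.$$
Peetre's inequality shows that $\mathcal S$ is an algebra. It is also a $\Psi_c$-bimodule. Indeed, the kernel of an element of $\Psi_c$ is smooth in $\xi$ and compactly supported in $v$. Together with all its derivatives by the fields $\xi_i\partial_{\xi_j}$, it forms a bounded family of conormal distributions of order zero.

**Lemma 2.** *Suppose $N=\operatorname{Op}(a)+k$ is elliptic and has a bounded inverse. If $\operatorname{Op}(a')$ is a parametrix of $\operatorname{Op}(a)$, then $N^{-1}-\operatorname{Op}(a')\in\mathcal S$.*

**Proof.** We first show that $\sum_{j\ge1}K^j\in\mathcal S$ whenever $K\in\mathcal S$ and $\|K\|<1$.

Fix a large $l_0$, and put $\mathcal H_l=(1+\varepsilon|r|)^lL^2$ for $0\le l\le l_0$. By Schur's test, conjugation by these weights changes $K$ by $O(\varepsilon)$ in norm. For small $\varepsilon$, therefore, $K$ has norm at most some $q<1$ on every $\mathcal H_l$.

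Schur's test gives two further estimates. A derivative of order $i$ in the parameters, using $\log|\xi|$ and $\xi/|\xi|$ as coordinates, maps $\mathcal H_l$ boundedly to $\mathcal H_{l+i}$. For $|\xi|\le1$, the difference $K(\xi)-K(0)$ maps $\mathcal H_l$ to $\mathcal H_{l+c}$ with norm $O((1+|\log|\xi||)^{-c})$, and similarly for its derivatives.

The kernel of $K^j$ at $(0,u;-v,u')$ pairs a row of $K$ with $K^{j-2}$ applied to a column of $K$. The row, with its derivatives, is bounded in the dual of $\mathcal H_{l_0}$. It also decreases rapidly in $\log|\xi|$ as $|\xi|\to\infty$. The column has norm $O((1+|v|)^{-l})$ in $\mathcal H_l$, with the loss of at most one power per derivative.

Apply Leibniz's rule, and telescope $K(\xi)^j-K(0)^j$. Each seminorm of $K^j$ in $\mathcal S$ is then $O(j^cq^j)$ for some $c$, provided $l_0$ was chosen large enough for that seminorm. This proves the claim.

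The norm closure of $\Psi_c$ is a C\*-algebra, so it contains $N^{-1}$. Thus $N^{-1}-\operatorname{Op}(a')$ is a norm limit of compactly supported smooth kernels. Choose such a kernel $k'$ close to it, and put $Q=\operatorname{Op}(a')+k'$. Then $K=1-QN\in\mathcal S$ has norm less than $1$, and $N^{-1}=(1+\sum K^j)Q$. ∎

### Definition of $\eta$

Write $\zeta$ for the full covariable. Let $s(\zeta)$ be a smooth radial function equal to $0$ near $0$ and to $1$ near infinity. Let $\rho\in C^\infty[0,1]$ vanish near $0$ and satisfy $\rho(1)=1$. Set
$$\begin{aligned}P_h&=\operatorname{Op}\big(s(h\zeta)a\big)+\rho(h)\big(N-\operatorname{Op}(sa)\big),\\
Q_h&=\operatorname{Op}\big(s(h\zeta)a'\big)+\rho(h)\big(N^{-1}-\operatorname{Op}(sa')\big).\end{aligned}\tag{9}$$
Let $e_h(\xi)$ be the model operator $e(P_h,Q_h)$ evaluated at $\xi/h$. Form $W_F(e)$ using $\mathbb A_F$ over the base $T^*(Y/B)\times(0,1]$, and define
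$$\boxed{\ \beta=\big\langle\psi^0\operatorname{Tr}_F\,W_F(e)\big|_{r=r'=0}\big\rangle,\qquad \eta(N)=\int_0^1\iota_{\partial_h}\beta\;dh.\ }\tag{10}$$
Here $\operatorname{Tr}_F$ is the ordinary trace of a smoothing operator on $F$. If $t>0$ and $\dim Y/B>0$, these forms are defined off the zero section.

For $h>0$, both $P_h-N$ and $Q_h-N^{-1}$ lie in $\mathcal S$. So $e_h-p$ is a smooth family in $\mathcal S$, and $e_1=p$.

Near $h=0$ we use the ordinary semiclassical composition theorem [Z], in charts near the diagonal and with smooth parameters. The function $s(\zeta)a(\zeta/h)$ is a classical symbol, smooth down to $h=0$, where it equals $s\sigma$. Hence $S_\pm$ have classical semiclassical symbols, smooth in $h$. Their homogeneous terms vanish for $h>0$, and so also for $h=0$.

It follows that, near $h=0$, the family $e-p$ is Schwartz in $\xi$ with values in $\mathcal K$, locally uniformly in $r$. Its symbol at $h=0$ and $r=0$ is $e(s\sigma,s\sigma^{-1})$.

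**Proposition 3.** *The form $\beta$ is smooth down to $h=0$, and*
$$I(N)=\int_{T^*(Y/B)}\eta(N)\operatorname{Td}(Y/B)$$
*converges absolutely to a smooth form on $B$. Let $N_t=\operatorname{Op}(a)+k_t$, $0\le t\le1$, be a smooth family as in Lemma 2, with $N_t$ a model operator of parameter $t$. Then $I(N_1)-I(N_0)$ is exact.*

**Proof.** Near $h=0$, Theorem B gives smoothness, with Schwartz bounds in $\xi$. For $h$ bounded below, any term containing a fibre differential of $\xi$ has a factor in $\mathcal S$ with $k_0=0$. Such a term decreases rapidly in $\log|\xi|$, with all derivatives. This proves convergence.

For the last assertion, include $t$ among the base variables and put
$$\tau(K)=\int_{T^*(Y/B)}\big\langle\psi^0\operatorname{Tr}_FK(0,0)\big\rangle\operatorname{Td}(Y/B).$$
Because of the factor $\psi^0$, we may delete $\psi^0\partial_r$ from $\mathbb A_F$.

The form-valued kernels of $e$, $\nabla e$ and $\Theta_F$ are invariant under $(r,r',\xi)\mapsto(r+c,r'+c,e^{tc}\xi)$. In $\int K(0,r)K'(r,0)\,dr$, translate by $-r$ and change variables in $\xi$. This shows that $\tau$ vanishes on graded commutators.

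Next, $\operatorname{Tr}_F(\nabla K)(0,0)=d\operatorname{Tr}_FK(0,0)$. Stokes' theorem then gives $\tau(\nabla K)=-d\tau(K)$, provided the boundary terms vanish. At $|\xi|=\infty$ they vanish by decay. As $\xi\to0$, the integrand tends to a form pulled back from $Y\times[0,1]^2$, whose integral over the oriented cospheres is zero.

By (4), $\gamma=\tau(W_F(e))$ is therefore closed on $B\times[0,1]_h\times[0,1]_t$. Its restriction to $h=1$ is zero. By Theorem B, its restriction to $h=0$ has no $dt$ component: the symbol depends on $t$ only through $e^{-tr}\xi$, and we evaluate at $r=0$. Stokes' theorem on the square finishes the proof. ∎

## 5. Proof of Theorem A for fibred cusp operators

Call an operator *residual* if its kernel is smooth and vanishes to infinite order at the boundary. We use the following facts from [MM], in the families form of [MR1]. A fully elliptic family $A$ has a parametrix $A'$ in the calculus with residual errors and normal operator $N^{-1}$. An invertible fully elliptic family has its inverse in the calculus.

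Frame $M^\circ\to B$ so that, for large $r=1/x$, the framing is that of Lemma 1 together with extra pairs $(f^j,X_j)$ that vanish there. On the end, each extra pair contributes only a factor $e^{i\kappa\psi^j\theta_j}$, whose bracket is $1$.

Extend $\operatorname{Op}$, $s$, $a$ and $a'$ to $M$, so that $A-\operatorname{Op}(a)$ and $A'-\operatorname{Op}(a')$ have order $-\infty$. Define $P_h,Q_h$ by (9), with $A,A'$ in place of $N,N^{-1}$. Let $e=e(P_h,Q_h)$.

The argument following (10) applies again. It shows that, near the boundary and the diagonal, $e-p$ has kernel
$$h^{-\dim M/B}\,x^{-\dim Y/B}\;k\Big(x,y,u,\frac{y-y'}{hx},\frac{r-r'}h,\frac{u-u'}h;\,h\Big),\tag{11}$$
with rapid decay away from the diagonal. Here $k$ is smooth down to $x=h=0$ and is Schwartz in the three quotients. At $h=1$, the operator $e-p$ is residual.

Let $\chi(r)$ equal $1$ for $r\le0$ and $0$ for $r\ge1$. Put $\chi_L(r)=\chi(r-L)$ and
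$$\Phi_L=\langle\operatorname{Tr}\chi_LW(e)\rangle .$$
By Theorem B, this is a smooth form on $B\times[0,1]_h$. Hence
$$\Phi_L|_{h=1}-\Phi_L|_{h=0}-\int_0^1\iota_{\partial_h}d\Phi_L\,dh\quad\text{is exact.}\tag{12}$$
We compute the limits of these three terms as $L\to\infty$.

### The term at $h=1$

The limit is $\langle\operatorname{Tr}W(e(A,A'))\rangle$. We claim that it represents $\operatorname{Ch}(\operatorname{ind}A)$.

Whenever $e-p$ is residual, (4) shows that
$$\operatorname{Tr}\big(e\exp\kappa(e\mathbb Ae)^2-p\exp\kappa(p\mathbb Ap)^2\big)$$
is closed. Applied over $B\times[0,1]$, the same argument shows that its class is unchanged by homotopies of $e$. It is also unchanged when we multiply $\psi$ and $\theta$ in $\mathbb A$ by $\lambda\in[0,1]$.

At $\lambda=0$ no Grassmann variables remain in this trace, and $\langle e^{i\kappa\psi\cdot\theta}\rangle=1$. So we may replace $\mathbb A$ by the ordinary connection $L_{d^H}$.

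By compactness of $B$, there is a family of maps $g$ from some $\mathbb C^l$ to rapidly vanishing sections of $E^-$ such that $P=(A,g)$ is surjective. Adjoining $\mathbb C^l$ to the domain adds $l$ to the form. Deform $(A,0)$ linearly to $P$. Then deform the parametrix linearly to $Q=P^*(PP^*)^{-1}$, which differs from it by a residual operator.

At the end of this deformation, $S_-=0$, $S_+Q=0$, and $S_+$ is the projection onto $\ker P$. By (5), $e=\operatorname{diag}(S_+,1)$. The original class is therefore $\operatorname{ch}(\ker P)-l=\operatorname{Ch}(\operatorname{ind}A)$.

### The term at $h=0$

By Theorem B, the limit is
$$\int_{T^*(M/B)}\big(\operatorname{ch}(e_0)-\operatorname{ch}(p)\big)\operatorname{Td}(M/B),\qquad e_0=e(s\sigma,s\sigma^{-1}).$$
Here $\operatorname{Td}$ is the form of the framing. Near the boundary, its connection is triangular with the same diagonal blocks as the connection in Theorem A, once the trivial normal lines are identified. The transgression between the two Todd forms therefore vanishes near the boundary. Changing from one to the other changes the integral by an exact form.

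The factorization (5) identifies the range of $e_0$ with $E^+$. The induced connection is
$$\nabla^++\lambda\,\sigma^{-1}\nabla\sigma+(\text{a closed scalar one-form}),\qquad\lambda=1-(1-s^2)^2.$$
Along each ray, $\lambda$ goes from $0$ to $1$. Radial integration gives the first term of (1).

### The boundary term

Since $[\mathbb A,\chi_L]=\psi^0\chi_L'$, equation (4) and cyclicity of the trace give
$$d\Phi_L=\big\langle\operatorname{Tr}\psi^0\chi_L'W(e)\big\rangle+\big\langle\operatorname{Tr}[\chi_L,C]\operatorname{Ch}(e)\big\rangle.\tag{13}$$

Put $\delta=1/L$ and translate $r$ by $L$. Then $\chi_L$ becomes $\chi$, and $x=\delta/(1+\delta r)$. Multiply the kernel (11) by $\phi(\delta r)\phi(\delta r')$, where $\phi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$.

This truncation changes (13) by $O((h\delta)^\infty)$. Indeed, $\chi'$ has compact support, the kernel of $[\chi,C]$ decreases rapidly away from $r,r'\in[0,1]$, and all kernels decrease rapidly in $(r-r')/h$.

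The truncated kernel belongs to $\mathcal K_2$, and its symbol at $\delta=0$ is $e_h(\xi)-p$. Lemma 1 applies to both terms of (13). Their densities decrease rapidly in $r$, uniformly on the square, so we may integrate over $r$. Thus (13) converges as $\delta\to0$, uniformly on $B\times[0,1]_h$.

At $\delta=0$, the family $e_h(\xi)$ commutes with $\partial_r$, so $\nabla_Fe$ contains no $\psi^0$. Neither does $\Theta_F$, by (3). The second term of (13) then contains no $\psi^0$, and its bracket vanishes.

Since $\int\chi'\,dr=-1$, the first term tends to $-\int_{T^*(Y/B)}\beta\operatorname{Td}(Y/B)$. Consequently
$$\int_0^1\iota_{\partial_h}d\Phi_L\,dh\longrightarrow-I(N).$$

A smooth form on a closed manifold that is a uniform limit of exact forms is exact. Passing to the limit in (12) proves Theorem A in the fibred cusp case. ∎

## 6. Proof of Theorem A for edge operators

We deform $A$ to a fibred cusp family with the same principal symbol and the same index. Throughout, we identify the rescaled cotangent bundles of the calculi using the splitting $T^*(Y/B)\oplus\mathbb R\oplus T^*F$ on the collar. This identification does not change the first term of (1).

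### Stabilization

Expression (1) is additive under direct sums. It is exact for an identity operator, by §5 and Proposition 3 with $N_t=1$. We may therefore add identity operators to $A$.

Over $\partial M$, the map $\sigma(dr)$ identifies $E^+$ with $E^-$. After adding the identity on a complement of $E^+$, we may assume that $N=\operatorname{Op}(a)+k$ is a square matrix of model operators.

### Deforming the normal operator

Let $\mathfrak D$ be the norm closure of the algebra of families in $\Psi_c$ parametrized by $t\in[0,1]$. Let $\mathfrak J$ be the closed ideal generated by the smoothing families that vanish at $t=1$. The composition law identifies it with a crossed product:
$$\mathfrak J=C_0\big([0,1)\times T^*(Y/B);\ \mathbb K(L^2F)\big)\rtimes\mathbb R .$$
Here $\mathbb K$ denotes the compact operators, and $v\in\mathbb R$ acts by $(t,\xi)\mapsto(t,e^{tv}\xi)$.

The coefficient algebra is a cone, so its K-theory vanishes. Connes' Thom isomorphism [C] states that $K_i(\mathfrak A\rtimes\mathbb R)\cong K_{i+1}(\mathfrak A)$ for every continuous action of $\mathbb R$. Hence $K_*(\mathfrak J)=0$.

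Regard $\operatorname{Op}(a)+k$ as a family $N'$ with the same kernel for every $t$. It is elliptic for all $t$ and invertible at $t=1$. Adding the kernel $N^{-1}-\operatorname{Op}(a')$ to a family of parametrices shows that $N'$ is invertible modulo $\mathfrak J$.

Since $K_0(\mathfrak J)=0$, the class of $N'$ in $K_1(\mathfrak D/\mathfrak J)$ lifts to $K_1(\mathfrak D)$. Invertible matrices in the identity component always lift. So, after adding a further identity matrix, there is a matrix $j$ over $\mathfrak J$ such that $N'+j$ is invertible.

Approximate $j$ by a smooth kernel with compact support in $t<1$. We obtain a smooth invertible family
$$N_t=\operatorname{Op}(a)+k_t,\qquad N_1=N,$$
with $k_t$ Schwartz. Let $A_0$ be a fibred cusp family with symbol $\sigma$ and normal operator $N_0$. It is fully elliptic.

### Constancy of the index

The vector fields
$$(tx+(1-t)x^2)\partial_x,\qquad x\partial_y,\qquad\partial_u$$
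span the Lie algebroid of a groupoid $\mathcal G$ over $M\times[0,1]$. We construct it as in [DS].

Take the deformation to the normal cone of $\partial M\times_Y\partial M$ in $\partial M\times_B\partial M$, with parameter $x\in[0,\infty)$. Extend the first vector field to a complete field that is positive for $x>0$, and form the semidirect product with its flow. Over $x>0$ the result is a fibrewise pair groupoid. Its restriction to the collar therefore glues to $(M^\circ\times_BM^\circ)\times[0,1]$.

The boundary part of $\mathcal G$ is
$$(\partial M\times_Y\partial M)\times_Y\big(T(Y/B)\rtimes_t\mathbb R\big).$$
It is amenable, and its convolution operators are the model operators of §4.

We use the standard joint symbol sequence for such groupoids [LMN]. The norm closure of $\Psi^0(\mathcal G)$ maps onto the algebra of compatible pairs consisting of a principal symbol and a boundary operator. The kernel is the C\*-algebra of the interior groupoid. In our case it consists of the continuous families of compact operators over $B\times[0,1]$.

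The invertible pair $(\sigma,N_t)$ therefore lifts to a Fredholm family, with an index in $K^0(B\times[0,1])$. The small edge and fibred cusp calculi lie in the norm closures at $t=1$ and $t=0$, by rapid decay of their kernels. So the lift agrees modulo compact operators with $A$ at $t=1$, and with $A_0$ at $t=0$. Hence $\operatorname{ind}A=\operatorname{ind}A_0$.

By §5, Theorem A holds for $A_0$. The interior terms for $A$ and $A_0$ coincide. By Proposition 3, their boundary terms differ by an exact form. This proves Theorem A for $A$. ∎

## References

[AG] P. Albin, J. Gell-Redman, *The index formula for families of Dirac type operators on pseudomanifolds*, arXiv:1712.08513.

[AM] P. Albin, R. Melrose, *Relative Chern character, boundaries and index formulae*, arXiv:0808.0183.

[AM2] P. Albin, R. Melrose, *Fredholm realizations of elliptic symbols on manifolds with boundary II: fibered boundary*, arXiv:0905.0453.

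[BC] J.-M. Bismut, J. Cheeger, *Families index for manifolds with boundary, superconnections, and cones I, II*, J. Funct. Anal. 89 and 90 (1990).

[C] A. Connes, *An analogue of the Thom isomorphism for crossed products of a C\*-algebra by an action of* $\mathbb R$, Adv. Math. 39 (1981).

[CLM] P. Carrillo Rouse, J.-M. Lescure, B. Monthubert, *A cohomological formula for the Atiyah–Patodi–Singer index on manifolds with boundary*, arXiv:1207.3514.

[DS] C. Debord, G. Skandalis, *Adiabatic groupoid, crossed product by* $\mathbb R_+^*$ *and pseudodifferential calculus*, Adv. Math. 257 (2014).

[ENN] G. Elliott, T. Natsume, R. Nest, *The Atiyah–Singer index theorem as passage to the classical limit in quantum mechanics*, Comm. Math. Phys. 182 (1996).

[FST] B. Fedosov, B.-W. Schulze, N. Tarkhanov, *A general index formula on toric manifolds with conical points*, in Approaches to Singular Analysis, Birkhäuser, 2001.

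[G] E. Getzler, *A short proof of the local Atiyah–Singer index theorem*, Topology 25 (1986).

[LM] R. Lauter, S. Moroianu, *An index formula on manifolds with fibered cusp ends*, arXiv:math/0212239.

[LMN] R. Lauter, B. Monthubert, V. Nistor, *Pseudodifferential analysis on continuous family groupoids*, Doc. Math. 5 (2000).

[Ma] R. Mazzeo, *Elliptic theory of differential edge operators I*, Comm. Partial Differential Equations 16 (1991).

[MM] R. Mazzeo, R. Melrose, *Pseudodifferential operators on manifolds with fibred boundaries*, arXiv:math/9812120.

[MN] R. Melrose, V. Nistor, *Homology of pseudodifferential operators I. Manifolds with boundary*, arXiv:funct-an/9606005.

[MP] R. Melrose, P. Piazza, *Families of Dirac operators, boundaries and the b-calculus*, J. Differential Geom. 46 (1997).

[MR1] R. Melrose, F. Rochon, *Index in K-theory for families of fibred cusp operators*, arXiv:math/0507590.

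[MR2] R. Melrose, F. Rochon, *Eta forms and the odd pseudodifferential families index*, arXiv:0905.0150.

[NSSS] V. Nazaikinskii, A. Savin, B. Sternin, B.-W. Schulze, *On the index of elliptic operators on manifolds with edges*, Sb. Math. 196 (2005).

[P] D. Perrot, *Pseudodifferential extension and Todd class*, arXiv:1112.1850.

[SZ] A. Savin, K. Zhuikov, *On the index of two-dimensional elliptic end-periodic operators*, arXiv:2611.10159.

[Z] M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
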